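\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=29mm]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newcommand{\Pcal}{\mathcal P}
\newcommand{\Ucal}{\mathcal U}
\newcommand{\Vcal}{\mathcal V}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Hcal}{\mathcal H}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\TV}{d_{\mathrm{TV}}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator*{\argmin}{arg\,min}
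\numberwithin{equation}{section}

\title[Poles and dense nonuniqueness]{Poles, convexity, and dense nonuniqueness of Fr\'echet means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Huckemann and Lytchak showed that measures with several Fr\'echet means are dense on noncontractible Alexandrov spaces. We replace noncontractibility by necessary and sufficient conditions, for every exponent $1<p<\infty$. On a complete finite-dimensional Alexandrov space or Riemannian manifold, nonuniqueness is dense in the Wasserstein metric if and only if the set of poles has empty interior. If there is no boundary, then either all distance functions are convex and all means are unique, or nonuniqueness is dense in total variation. In particular, all means on a complete Riemannian manifold are unique exactly when it is simply connected and has no focal points. On noncontractible spaces, we show that every measure has a contamination of weight $\eps$ whose mean set has length at least $c\eps^{\max\{1,1/(p-1)\}}$. The exponent and the dimension are optimal.
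\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $(Q,d)$ be a metric space whose closed balls $D_r(x)$ are compact, and fix $1<p<\infty$. We write $\Pcal(Q)$ for the Borel probability measures and $\Pcal_p(Q)$ for those with finite $p$-th moment. The \emph{Fr\'echet function} and the set of \emph{Fr\'echet means} of $\mu\in\Pcal_p(Q)$ are
\[
 F_\mu(x):=\int_Q d(x,y)^p\,d\mu(y),\qquad B(\mu):=\argmin_{x\in Q}F_\mu(x).
\]
The set $B(\mu)$ is nonempty and compact. Let $\Ucal$ consist of the measures with exactly one mean, denoted $b(\mu)$, and put
\[
 \Ncal:=\Pcal_p(Q)\setminus\Ucal,\qquad \Lcal:=\{\mu\in\Pcal_p(Q):\Hcal^1(B(\mu))>0\}\subset\Ncal,
\]
where $\Hcal^1$ is one-dimensional Hausdorff measure. On $\Pcal_p(Q)$ we use the Wasserstein metric $W_p$, the total variation metric $\TV(\mu,\nu)=\sup_A|\mu(A)-\nu(A)|$, and their sum $\varrho:=W_p+\TV$. The \emph{contamination} of $\mu$ by $\nu$ with weight $\eps$ is
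\[
 \mu_{\eps,\nu}:=(1-\eps)\mu+\eps\nu,\qquad\text{and}\qquad \mu_{\eps,y}:=\mu_{\eps,\delta_y}.
\]

The set $\Ucal$ is always dense in these metrics. \citet{HL26} proved that $\Ncal$ is also dense, in $W_p$ and in $\TV$, if $Q$ is \emph{noncontractible} and is either an Alexandrov space with $p=2$ or a complete Riemannian manifold. This leaves open what happens on contractible spaces, and how large the mean sets can be made. We treat both questions under the following standing assumption:
\begin{equation}\label{eq:setup}
 \left\{\begin{array}{l}
 Q\text{ \it is a complete Alexandrov space with curvature bounded below, or a}\\
 \text{\it complete connected Riemannian manifold, of dimension }1\le n<\infty.
 \end{array}\right.
\end{equation}
Alexandrov spaces may have a boundary $\partial Q$; Riemannian manifolds have none. Geodesics are minimizing and have constant speed. A \emph{pole} is a point joined to each point of $Q$ by only one geodesic. The set of poles is denoted by $P$.

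\begin{maintheorem}\label{thm:poles}
Under \eqref{eq:setup}, the following are equivalent.
\begin{enumerate}
\item[(i)] $P$ has empty interior.
\item[(ii)] $\Ncal$ is dense with respect to $W_p$.
\item[(iii)] $\Ncal$ is dense with respect to $\varrho=W_p+\TV$.
\item[(iv)] There is no $W_p$-continuous choice of a mean on any nonempty $W_p$-open set.
\end{enumerate}
If $Q$ is Riemannian or noncontractible, these are also equivalent to:
\begin{enumerate}
\item[(v)] $\Lcal$ is dense with respect to $\varrho$.
\end{enumerate}
\end{maintheorem}

A noncontractible space has no poles, so it satisfies (i)--(v). Condition (i) also holds on many contractible spaces, among them paraboloids, size-and-shape spaces, and all Alexandrov spaces with a singular point off the boundary. If $Q$ is compact, then $W_p^p\le(\diam Q)^p\,\TV$, so (i) characterizes density in total variation as well.

On noncontractible spaces, (v) has a sharp quantitative form. Let $\Hcal^1_\infty(A)$ be the infimum of $\sum_i\diam E_i$ over countable covers $(E_i)$ of $A$. It is a lower bound for both $\Hcal^1(A)$ and $\diam A$.

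\begin{maintheorem}\label{thm:length}
Assume \eqref{eq:setup}, let $Q$ be noncontractible, and set $\alpha:=\max\{1,1/(p-1)\}$. Then $Q$ contains a compact set $K$ with the following property. For each $\mu\in\Pcal_p(Q)$ there is $c>0$ such that, for all $0<\eps\le1$, some $\nu\in\Pcal(K)$ satisfies
\[
 \Hcal^1_\infty\bigl(B(\mu_{\eps,\nu})\bigr)\ge c\,\eps^{\alpha}.
\]
If $Q$ is compact, $c$ depends only on $Q$ and $p$.
\end{maintheorem}

For comparison, \citet[Theorem B]{HL26} contaminate by a single atom and obtain two means, with no lower bound on their distance. In Theorem~\ref{thm:length}, neither the exponent $\alpha$ nor the dimension $1$ can be improved in general (Section~\ref{sec:examples}).

On noncompact spaces, total variation allows a small mass to be placed arbitrarily far away. This leads to a different criterion and to a dichotomy.

\begin{maintheorem}\label{thm:dichotomy}
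Assume \eqref{eq:setup} and $\partial Q=\emptyset$. If every distance function $d(y,\cdot)$ is convex along every geodesic, then $\Ncal$ is empty. Otherwise, $\Ncal$ is dense with respect to $\TV$. A complete Riemannian manifold belongs to the first case if and only if it is simply connected and has no focal points.
\end{maintheorem}

Thus, without boundary, one measure with two means for one exponent forces $\TV$-dense nonuniqueness for all exponents. On a closed hemisphere the dichotomy fails.

Section~\ref{sec:poles} collects the tools and studies poles. Section~\ref{sec:length} proves Theorem~\ref{thm:length}. There we bound the mass that a measure can put on the cut loci of points near one of its means. A fixed point theorem then gives a contamination carried by the cut loci of its own means, and the bound forces these means to spread out. Section~\ref{sec:density} proves Theorems~\ref{thm:poles} and~\ref{thm:dichotomy}.

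The closest earlier work is \citet{HL26}. We borrow from it the map $y\mapsto b(\mu_{\eps,y})$ and the idea of contracting a sphere along unique geodesics. Our mass bound is a quantitative version of the cut-locus avoidance of \citet{LB14} and \citet{LH25}. Its use resembles dimension estimates for minimizers of repulsive energies \citep{BCLR13}. \citet{CCS24} showed that $\delta_x$ is a $W_p$-limit of measures in $\Ncal$ whenever $x$ is not a pole. Theorem~\ref{thm:poles} passes from Dirac measures to all measures and supplies a converse.

It is well known that convexity gives uniqueness; see \citet{Stu03} for CAT(0) spaces, \citet{CCS24} for weaker convexity conditions, and \citet{Afs11} for small balls. The new part of Theorem~\ref{thm:dichotomy} is that convexity is necessary, even for uniqueness on a single $\TV$-ball. Extendable geodesics were used in the study of barycenters by \citet{ALP20}. Obtaining extendability from local homology is a standard device in spaces with upper curvature bounds; compare \citet[Proposition II.5.12]{BH99}.

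\section{First variation, continuity, and poles}\label{sec:poles}

From now on \eqref{eq:setup} is in force.

\subsection{Geometric background}
Let $\Sigma_x$ be the space of directions at $x$ and $T_x$ the Euclidean cone over it, with $\langle v,w\rangle=|v||w|\cos\angle(v,w)$. Let $\Log_xy\subset T_x$ be the set of initial vectors of geodesics $[0,1]\to Q$ from $x$ to $y$. A point is \emph{regular} if $T_x$ is isometric to $\R^n$. Put $Q^\circ:=Q\setminus\partial Q$. We use the following facts, all of which are classical on Riemannian manifolds. Where no other source is given, see \citet{BGP92} and \citet[Chapter 10]{BBI01}.

\begin{enumerate}
\item[(F1)] Closed balls are compact and geodesics do not branch. A geodesic from $x$ is determined by its initial vector. For fixed $x$, the relation $v\in\Log_xy$ is closed, and directions of geodesics are dense in $\Sigma_x$. Two geodesics $[0,1]\to Q$ of equal length, starting at one point with angle $\theta$, stay within distance $\mathrm{const}\cdot\theta$ of each other; the constant is uniform for geodesics in a bounded set.

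\item[(F2)] The cone $T_x$ is the limit of the rescalings of $Q$ at $x$. The space $\Sigma_x$ has a $\theta$-net of cardinality bounded in terms of $n$ and $\theta$, and its triangles have perimeter at most $2\pi$. In particular, the two directions $u,u'$ at an interior point of a geodesic satisfy $\langle u,\cdot\rangle+\langle u',\cdot\rangle=0$. Every $w\in T_x$ has a \emph{polar vector} $w^*$, with $|w^*|\le|w|$ and $\langle w,\cdot\rangle+\langle w^*,\cdot\rangle\ge0$ \citep[Section 1.3]{Pet07}.

\item[(F3)] Regular points are dense, lie in the open set $Q^\circ$, and have neighborhoods homeomorphic to $\R^n$. The other points form a set of Hausdorff dimension at most $n-1$. Whether $x\in Q^\circ$ depends only on $T_x$. The tangent cones at the interior points of a geodesic are isometric to each other \citep{Pet98}.

\item[(F4)] Each point $z$ has arbitrarily small neighborhoods homeomorphic to $T_z$ \citep{Per94}. For $z\in Q^\circ$ we have $H_n(Q,Q\setminus\{z\};\mathbb Z_2)\cong\tilde H_{n-1}(\Sigma_z;\mathbb Z_2)\neq0$ \citep[Lemma 1]{GP93}.

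\item[(F5)] There are maps $e_x:T_x\to Q$ with $d(x,e_x(w))\le|w|$, and $e_x(w)=z$ for $w\in\Log_xz$, that satisfy the following. For compact $C\subset Q$ there is $\Lambda$ such that
\begin{equation}\label{eq:hinge}
 d(y,e_x(w))\le s-\langle u,w\rangle+\Lambda(1+1/s)|w|^2
\end{equation}
whenever $x\in C$, $|w|\le1$, $s=d(x,y)>0$, and $u$ is the direction of a geodesic from $x$ to $y$.
\end{enumerate}
For (F5) in curvature $\ge-1$, take the hyperbolic gradient exponential map. It is $1$-Lipschitz for the hyperbolic cone metric on $T_x$ \citep[Section 3]{Pet07}, so \eqref{eq:hinge} reduces to the same inequality in the hyperbolic plane. On a Riemannian manifold, take $\exp_x$ and use the first variation formula together with the semiconcavity of $d(y,\cdot)^2$, whose constant on compact sets is $O(1+s)$ \citep[Section 3]{LH25}.

Put $q:=\max\{2-p,0\}$, so that $\alpha=1/(1-q)$, and let
\[
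 k_t(s):=(1+s)^{p-1}+\max\{s,t\}^{-q}.
\]
There is $\Lambda'=\Lambda'(C,p)$ such that, for $x\in C$, $v\in\Log_xy$, $s=|v|$ and $|w|\le t\le1$,
\begin{equation}\label{eq:power}
 d(y,e_x(w))^p\le s^p-p\,s^{p-2}\langle v,w\rangle+\Lambda' t^2k_t(s),
\end{equation}
where the middle term is $0$ if $s=0$. Indeed, for $s>2t$, Taylor's formula and \eqref{eq:hinge} give an error $O((s^{p-1}+s^{p-2})t^2)$. For $s\le 2t$, the left side and the first two terms on the right are $O(t^p)$, and $t^p=O(t^2k_t(s))$.

\subsection{Means}
Since $F_\mu(x)^{1/p}=W_p(\mu,\delta_x)$, the triangle inequality gives
\begin{equation}\label{eq:bounded}
 |F_\mu^{1/p}-F_\nu^{1/p}|\le W_p(\mu,\nu),\qquad d(o,x)\le2F_\mu(o)^{1/p}\quad(o\in Q,\ x\in B(\mu)).
\end{equation}
Hence $B$ is \emph{upper semicontinuous}: any neighborhood of $B(\mu)$ contains $B(\nu)$ for all $\nu$ sufficiently $W_p$-close to $\mu$. In particular $b$ is continuous on $\Ucal$. The obvious couplings give
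\begin{equation}\label{eq:close}
 W_p(\mu_{\eps,\nu},\mu)^p\le\eps\int F_\mu\,d\nu,\quad \TV(\mu_{\eps,\nu},\mu)\le\eps,\quad W_p(\mu_{\eps,y},\mu_{\eps,y'})\le d(y,y').
\end{equation}
If $0<\eps<1$ and $\mu,\nu$ have a common mean, then $B(\mu_{\eps,\nu})=B(\mu)\cap B(\nu)$. In particular \citep[cf.][Theorem C]{HL26},
\begin{equation}\label{eq:pin}
 B(\mu_{\eps,x})=\{x\}\qquad\text{for }x\in B(\mu).
\end{equation}

For each $x$, fix a Borel map $y\mapsto v_x(y)\in\Log_xy$, which exists by (F1). Define
\[
 h_\mu^x(w):=\int d(x,y)^{p-2}\langle v_x(y),w\rangle\,d\mu(y),\qquad w\in T_x.
\]
The next lemma is known for $p=2$; see \citet{LPRS23} and the references there.

\begin{lemma}\label{lem:first}
If $x\in B(\mu)$, then $h^x_\mu=0$.
\end{lemma}

\begin{proof}
Let $|w|\le1$. As $t\downarrow0$ we have $t\int k_t(d(x,y))\,d\mu(y)\to0$, because $q<1$. So \eqref{eq:power} gives $0\le F_\mu(e_x(tw))-F_\mu(x)\le-pt\,h^x_\mu(w)+o(t)$. Thus $h^x_\mu\le0$. On the other hand, $h^x_\mu(w)+h^x_\mu(w^*)\ge0$ by (F2).
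\end{proof}

\begin{lemma}\label{lem:open}
Let $\mu\in\Pcal_p(Q)$, $0<\eps<1$, and let $W\subset Q$ be nonempty and open with $\mu_{\eps,y}\in\Ucal$ for all $y\in W$. Then $f(y):=b(\mu_{\eps,y})$ is continuous and injective on $W$, preimages of bounded sets are bounded, and $f(W)$ has interior points.
\end{lemma}

\begin{proof}
Continuity follows from \eqref{eq:close}. If $f(y)=x$, Lemma~\ref{lem:first} gives
\[
 \eps\,d(x,y)^{p-2}\langle v_x(y),\cdot\rangle=-(1-\eps)h^x_\mu .
\]
Maximizing over unit vectors shows that $x$ determines the length and the direction of $v_x(y)$, and hence $y$. It also shows that $\eps\,d(x,y)^{p-1}\le\int d(x,\cdot)^{p-1}d\mu$, which gives the claim on preimages.

By (F3), $W$ contains an open set $W'$ homeomorphic to $\R^n$. Then $f(W')$ contains a homeomorphic copy of a closed $n$-ball, so its Hausdorff dimension is at least $n$. It therefore contains a regular point. Invariance of domain, applied near this point, completes the proof.
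\end{proof}

\subsection{Almost poles}
Let $\omega(x,y)$ be the largest uniform distance between two geodesics $[0,1]\to Q$ from $x$ to $y$. Then $\omega\le d$, and $\omega$ is upper semicontinuous by the Arzel\`a--Ascoli theorem. Call $x$ an \emph{almost pole} if there are $x_j\to x$ with $\omega(x_j,\cdot)\to0$ uniformly on bounded sets. The set $P^*$ of almost poles contains $P$.

Call a pair $(C,K)$ of nonempty compact sets a \emph{cut pair} if there is $\eta>0$ such that for every $x\in C$ some $y\in K$ has $\omega(x,y)\ge\eta$. By definition,
\begin{equation}\label{eq:localpair}
 x\notin P^*\quad\Longrightarrow\quad(D_\eta(x),D_{1/\eta}(x))\text{ is a cut pair for some }\eta>0.
\end{equation}

The following is an approximate version of \citet[Lemma 2.3]{HL26}.

\begin{lemma}\label{lem:homotopy}
Let $X$ be a finite simplicial complex, $f:X\to Q$ continuous, $C\subset Q$ compact and $\theta>0$. There is $\eta>0$ with the following property. If $x\in C$ and $\omega(x,\cdot)<\eta$ on $f(X)$, then there is a homotopy $H$ from the constant map $x$ to $f$ such that each path $H(a,\cdot)$ stays within distance $\theta$ of a geodesic from $x$ to $f(a)$.
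\end{lemma}

\begin{proof}
Choose geodesics $g(a,\cdot):[0,1]\to Q$ from $x$ to $f(a)$. They lie in a compact set that does not depend on $x\in C$. By Arzel\`a--Ascoli, each $(a,t)$ has a neighborhood that $g$ maps into $D_\eta(g(a,t))$. Triangulate $X\times[0,1]$ so that every simplex lies in such a neighborhood. Put $H:=g$ on the vertices and on $X\times\{0,1\}$, where $g$ is continuous.

By (F4) and Lebesgue's covering lemma, for every $\theta'>0$ all sufficiently small subsets of a given compact set can be contracted within sets of diameter less than $\theta'$. Applying this $\dim X+1$ times, we extend $H$ over the successive skeleta. If $\eta$ is small enough, depending only on $f$, $C$ and $\theta$, each simplex has an image of diameter less than $\theta/2$. For $\eta<\theta/4$ we then have $d(H,g)<\theta$.
\end{proof}

\begin{corollary}\label{cor:noncontr}
If $Q$ is noncontractible, there is a compact $K$ such that $(C,K)$ is a cut pair for every nonempty compact $C$. In particular, $P^*=\emptyset$.
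\end{corollary}

\begin{proof}
Being finite-dimensional and locally contractible, $Q$ is an absolute neighborhood retract. By Whitehead's theorem some map $f:\mathbb S^k\to Q$ is not null-homotopic. Apply Lemma~\ref{lem:homotopy} and take $K=f(\mathbb S^k)$.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $x\in P^*$ and $z\in Q^\circ\setminus\{x\}$. Every geodesic from $x$ to $z$ extends beyond $z$ as a geodesic. Consequently, it extends either to a ray or until it reaches $\partial Q$. If $\partial Q=\emptyset$, then $P^*=P$.
\end{lemma}

\begin{proof}
By (F4), some map $f:(X,X_0)\to(Q,Q\setminus\{z\})$ of a finite simplicial pair is nonzero on $H_n(\,\cdot\,;\mathbb Z_2)$. Suppose that $z$ is not an interior point of any geodesic from $x$. Then all geodesics from $x$ to $f(X_0)$ miss $z$. Take $x_j\to x$ as in the definition of $P^*$. By Arzel\`a--Ascoli there is $\theta>0$ such that, for large $j$, all geodesics from $x_j$ to $f(X_0)$ have distance greater than $\theta$ from $z$. For large $j$, Lemma~\ref{lem:homotopy} makes $f$ homotopic, as a map of pairs, to the constant $x_j\ne z$. This is a contradiction.

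So some geodesic from $x$ has $z$ in its interior, and we may replace its part up to $z$ by the given geodesic. The remaining claims follow from completeness and nonbranching.
\end{proof}

\begin{lemma}\label{lem:ball}
If $D_{2\rho}(o)\subset P^*\cap Q^\circ$, then every nonconstant geodesic ending at a point $x\in D_\rho(o)$ extends beyond $x$, as a geodesic, by length $\rho$. In particular, $D_\rho(o)\subset P$. Hence $P^*$ has interior points if and only if $P$ does.
\end{lemma}

\begin{proof}
Let the geodesic run from $y$ to $x$. Choose $a\neq x$ on it with $d(a,x)\le\rho$. As $a\in P^*$, Lemma~\ref{lem:extend} extends the segment from $a$ to $x$ by length $\rho$, to a point $x'\in D_{2\rho}(o)$. We obtain a locally minimizing curve $\gamma$ from $x'$ through $x$ to $y$. By (F3), all its interior points lie in $Q^\circ$.

Let $z$ be the last point up to which $\gamma$ is minimizing. If $z$ were an interior point of $\gamma$, Lemma~\ref{lem:extend} for $x'\in P^*$ would extend this geodesic beyond $z$. By nonbranching, the extension would follow $\gamma$ for a while, contrary to the choice of $z$. So $\gamma$ is a geodesic. Nonbranching now shows that $x$ is a pole. The last claim follows because $Q^\circ$ is open and dense.
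\end{proof}

\begin{corollary}\label{cor:regular}
If $P$ has interior points, then every point of $Q^\circ$ is regular.
\end{corollary}

\begin{proof}
Choose a regular point $o$ and $\rho$ as in Lemma~\ref{lem:ball}, and let $z\in Q^\circ\setminus\{o\}$. Extend a geodesic from $z$ to $o$ to a point $x'\in P^*$ beyond $o$. By Lemma~\ref{lem:extend}, it also extends beyond $z$. Now apply (F3).
\end{proof}

\section{Mass near the cut locus and the length of mean sets}\label{sec:length}

Fix a cut pair $(C,K)$ with constant $\eta$. The set
\[
 G:=\{(x,y)\in C\times K:\omega(x,y)\ge\eta\}
\]
is compact and projects onto $C$. For $x\in C$ and $r>0$, consider the compact set
\[
 Y_r(x):=\{y:(x',y)\in G\text{ for some }x'\in D_r(x)\}.
\]

\begin{lemma}\label{lem:mass}
There are $r_0\in(0,1]$ and $L<\infty$ such that, for all $\sigma\in\Pcal_p(Q)$, $x\in B(\sigma)\cap C$ and $0<r\le r_0$,
\[
 \sigma(Y_r(x))\le L\,r\int k_r(d(x,y))\,d\sigma(y).
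\]
\end{lemma}

\begin{proof}
All constants below depend only on $Q,p,C,K,\eta$.

\emph{Slow growth at cut points.}
Let $(x',y)\in G$. Then $d(x',y)\ge\eta$. By (F1), two geodesics from $x'$ to $y$ have directions $u_1,u_2$ that enclose an angle at least a constant $\theta>0$. By the perimeter bound in (F2), every direction at $x'$ makes an angle at most $\pi-\theta/2$ with $u_1$ or $u_2$. So \eqref{eq:hinge} gives a constant $\kappa\in(0,1)$ with
\begin{equation}\label{eq:slow}
 d(y,z)\le d(y,x')+(1-\kappa)\,d(x',z)\qquad\text{for all }z\in D_\kappa(x').
\end{equation}

\emph{Second differences.}
Put $t:=8r/\kappa$, and take $r_0$ so small that $r\le\eta/2$ and $r+t\le\kappa$. By (F2) there is a set $\Xi\subset\Sigma_x$ of bounded cardinality such that each $u\in\Sigma_x$ has $\langle u,\xi\rangle\ge1-\kappa/4$ for some $\xi\in\Xi$. For $\xi\in\Xi$ let $z_\xi:=e_x(t\xi)$, $z^*_\xi:=e_x(t\xi^*)$ and
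\[
 \Delta_\xi(y):=d(y,z_\xi)^p+d(y,z_\xi^*)^p-2d(y,x)^p.
\]
Since $\xi^*$ is polar to $\xi$ and $t\geq r$, inequality \eqref{eq:power} gives
\begin{equation}\label{eq:upper}
 \Delta_\xi(y)\le2\Lambda' t^2k_r(d(x,y))\qquad\text{for all }y\in Q.
\end{equation}

Now let $y\in Y_r(x)$, with $(x',y)\in G$ and $d(x,x')\le r$. Then $s:=d(x,y)$ lies between $\eta/2$ and $\diam(C\cup K)$. Choose $\xi\in\Xi$ as above for the direction $u$ of a geodesic from $x$ to $y$. By \eqref{eq:hinge} and \eqref{eq:slow},
\begin{align*}
 d(y,z_\xi)&\le s-(1-\kappa/4)t+O(t^2),\\
 d(y,z^*_\xi)&\le s+r+(1-\kappa)(r+t)\le s+(1-3\kappa/4)t.
\end{align*}
Thus $\Delta_\xi(y)\le-ps^{p-1}\kappa t/2+O(t^2)\le-c_0t$ for a constant $c_0>0$, after decreasing $r_0$. So the sets $\{\Delta_\xi\le-c_0t\}$, $\xi\in\Xi$, cover $Y_r(x)$.

\emph{Minimality.}
As $x$ minimizes $F_\sigma$, \eqref{eq:upper} yields
\[
 0\le\int\Delta_\xi\,d\sigma\le2\Lambda't^2\int k_r(d(x,y))\,d\sigma(y)-c_0t\,\sigma\{\Delta_\xi\le-c_0t\}.
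\]
Divide by $c_0t$ and sum over $\Xi$.
\end{proof}

\begin{proposition}\label{prop:spread}
For every $M<\infty$ there is $c>0$ with the following property. Suppose that $0<\eps\le1$, that $F_\mu\le M$ on $C$, and that $B(\mu_{\eps,\nu})\subset C$ for all $\nu\in\Pcal(K)$. Then $\Hcal^1_\infty(B(\mu_{\eps,\nu}))\ge c\eps^\alpha$ for some $\nu\in\Pcal(K)$.
\end{proposition}

\begin{proof}
\emph{The fixed point.}
The set $\Pcal(G)$ is convex and weakly compact. For $\tau\in\Pcal(G)$, with marginals $\tau_1\in\Pcal(C)$ and $\tau_2\in\Pcal(K)$, put $\sigma_\tau:=\mu_{\eps,\tau_2}$ and
\[
 \Phi(\tau):=\{\tau'\in\Pcal(G):\tau_1'(B(\sigma_\tau))=1\}.
\]
This set is convex. It is nonempty because $B(\sigma_\tau)\subset C$ and $G$ projects onto $C$. Its defining condition is $\int F_{\sigma_\tau}d\tau_1'=\min_CF_{\sigma_\tau}$, and $F_{\sigma_\tau}|_C$ depends continuously on $\tau$ in the uniform norm. So $\Phi$ has closed graph, and the Kakutani--Fan--Glicksberg theorem \citep{Gli52} gives $\tau\in\Phi(\tau)$.

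Let $\nu:=\tau_2$ and $\sigma:=\sigma_\tau$. Then $\tau_1(B(\sigma))=1$. Since $\tau$ is carried by $G$, we have $\eps\tau_1(D_r(x))\le\eps\nu(Y_r(x))\le\sigma(Y_r(x))$. By Lemma~\ref{lem:mass},
\begin{equation}\label{eq:frostman}
 \eps\,\tau_1(D_r(x))\le L\,r\Bigl(M'+\int\max\{d(x,y),r\}^{-q}d\sigma(y)\Bigr)
\end{equation}
for $x\in B(\sigma)$ and $r\le r_0$, where $M'$ depends only on $M,C,K,p$.

\emph{The covering estimate.}
Suppose that $\Hcal^1_\infty(B(\sigma))<\ell\le r_0$. By compactness, $B(\sigma)$ is a finite union of nonempty sets $E_i$ for which there are numbers $r_i>0$ with $\diam E_i\le r_i$ and $\sum r_i\le\ell$. Take such a family with the fewest members, and choose $x_i\in E_i$.

Fix $y\in Q$ and put $t_i:=\max\{d(x_i,y),r_i\}$. We claim that
\[
 \sum_{t_i\le t}r_i\le\min\{4t,\ell\}\qquad(t>0).
\]
Indeed, the sets $E_i$ with $t_i\le t$ lie in $D_{2t}(y)$. If their $r_i$ had sum greater than $4t$, there would be at least two of them. We could then replace them by their union, with the number $4t$, contradicting minimality.

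For $q>0$ it follows that
\[
 \sum_ir_it_i^{-q}=q\int_0^\infty t^{-q-1}\sum_{t_i\le t}r_i\,dt\le\frac{4^q}{1-q}\,\ell^{1-q},
\]
and for $q=0$ the resulting bound is trivial. The balls $D_{r_i}(x_i)$ cover $B(\sigma)$. Summing \eqref{eq:frostman} over them gives
\[
 \eps\le L\Bigl(M'\ell+\frac{4^q}{1-q}\ell^{1-q}\Bigr)\le L'\ell^{1/\alpha},
\]
where $L':=L(M'+4^q/(1-q))$. Hence $\Hcal^1_\infty(B(\sigma))\ge\min\{r_0,(\eps/L')^\alpha\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:length}]
Take $K$ from Corollary~\ref{cor:noncontr} and $o\in K$. For all $\eps$ and $\nu\in\Pcal(K)$ we have $F_{\mu_{\eps,\nu}}(o)\le F_\mu(o)+(\diam K)^p$. By \eqref{eq:bounded}, all sets $B(\mu_{\eps,\nu})$ lie in one closed ball $C$. Apply Proposition~\ref{prop:spread}. If $Q$ is compact, take $C=Q$ and $M=(\diam Q)^p$.
\end{proof}

\begin{corollary}\label{cor:local}
If $\Vcal\subset\Pcal_p(Q)$ is $\varrho$-open and disjoint from $\Lcal$, then $B(\mu)\subset P^*$ for all $\mu\in\Vcal$.
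\end{corollary}

\begin{proof}
Suppose that $\mu\in\Vcal$ has a mean $x\notin P^*$. By \eqref{eq:close} and \eqref{eq:pin}, we may assume that $B(\mu)=\{x\}$. Let $(C,K)$ be the cut pair from \eqref{eq:localpair}. For small $\eps$, upper semicontinuity and \eqref{eq:close} give $\mu_{\eps,\nu}\in\Vcal$ and $B(\mu_{\eps,\nu})\subset C$ for all $\nu\in\Pcal(K)$. By Proposition~\ref{prop:spread}, one of these measures lies in $\Lcal$, a contradiction.
\end{proof}

\section{Density and convexity}\label{sec:density}

\subsection{The Wasserstein metric}
We first show that an open set of poles produces stable uniqueness. No upper curvature bound is assumed, so the required convexity has to come from the extension of geodesics.

\begin{proposition}\label{prop:stable}
If $P$ has interior points, then $\Ucal$ contains a nonempty $W_p$-open set.
\end{proposition}

\begin{proof}
Choose $o$ and $\rho$ as in Lemma~\ref{lem:ball}. After rescaling $Q$ and decreasing $\rho$, we may assume that triangles with vertices in $D_{2\rho}(o)$ satisfy comparison with curvature $-1$.

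\emph{A lower second order bound.}
Let $\gamma$ be a unit speed geodesic having $x=\gamma(0)\in D_{\rho/2}(o)$ as an interior point. Let $y\ne x$ and $s:=d(x,y)$. Let $u$ be the direction from $x$ to $y$, and $a:=\langle u,\gamma'(0)\rangle$. We claim that
\begin{equation}\label{eq:lower}
 d(y,\gamma(t))\ge s-at+\frac12\Bigl(\frac{1-a^2}{s}-A\Bigr)t^2+o(t^2)\qquad(t\to0),
\end{equation}
where $A>0$ does not depend on $\gamma$ or $y$.

Extend the geodesic from $y$ to $x$ by length $\rho$, to a point $y'$. By (F2) and \eqref{eq:hinge} we have $d(y',\gamma(t))\le\rho+at+A_0t^2$ for small $|t|$, where $A_0:=\Lambda(1+1/\rho)$. The triangle inequality gives
\begin{equation}\label{eq:rough}
 d(y,\gamma(t))\ge s-at-A_0t^2.
\end{equation}
This proves the claim for $s\ge\rho/2$. Together with \eqref{eq:hinge}, it also shows that $d(y,\gamma(t))=s-at+g(t)t^2$ with $g$ bounded near $0$.

Now let $s<\rho/2$, so that $y\in D_\rho(o)$. Extend the geodesic from $x$ to $y$ to a point $y''$ with $d(x,y'')=\rho$. Comparison for the point $y$ on the side $xy''$ gives
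\[
 \sinh\rho\,\cosh d(y,\gamma(t))\ge\sinh(\rho-s)\cosh t+\sinh s\,\cosh d(y'',\gamma(t)).
\]
By \eqref{eq:rough} for $y''$ and the convexity of $\cosh$, the last factor is at least $\cosh\rho-(at+A_0t^2)\sinh\rho$. Therefore
\[
 \cosh d(y,\gamma(t))\ge\cosh s-at\sinh s+\Bigl(\frac{\sinh(\rho-s)}{2\sinh\rho}-A_0\sinh s\Bigr)t^2.
\]
Expanding the left side, we obtain
\[
 2g(t)\sinh s\ge\frac{\sinh(\rho-s)}{\sinh\rho}-a^2\cosh s-2A_0\sinh s+o(1).
\]
Up to the term $o(1)$, the right side is $1-a^2+O(s)$, with a constant depending only on $\rho$ and $A_0$. Since $1/\sinh s=1/s+O(1)$, this proves \eqref{eq:lower}.

\emph{Convexity of powers.}
Put $m:=\min\{1,p-1\}$. By \eqref{eq:lower}, the lower second symmetric derivative of $d(y,\gamma(t))^p$ at $t=0$ is at least
\begin{equation}\label{eq:hess}
 ps^{p-2}\bigl(1-a^2+(p-1)a^2-As\bigr)\ge ps^{p-2}(m-As).
\end{equation}
If $s=0$, it is nonnegative. Recall that a continuous function $\varphi$ on an interval whose lower second symmetric derivative is everywhere at least $\lambda$ is \emph{$\lambda$-convex}, that is, $\varphi(t)-\lambda t^2/2$ is convex.

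\emph{The open set.}
Choose $r>0$ with $8r\le\rho$ and $7rA<m$. By Lemma~\ref{lem:ball}, $o$ is the midpoint of two poles $y_1,y_2$ at distance $8r$. The means of $\mu:=(\delta_{y_1}+\delta_{y_2})/2$ are the midpoints of $y_1$ and $y_2$, so $B(\mu)=\{o\}$.

Let $Y:=D_r(y_1)\cup D_r(y_2)$, and consider unit speed geodesics in $D_{2r}(o)$. For $y\in Y$ we have $r\le s\le7r$ along them. So $d(y,\cdot)^p$ is $\lambda_0$-convex along them by \eqref{eq:hess}, for a fixed $\lambda_0>0$. For arbitrary $y$, it is $\lambda$-convex with $\lambda=-pA(d(o,y)+2r)^{p-1}$.

Outside $Y$, the function $1+d(o,\cdot)$ is bounded by a multiple of the distance to $\{y_1,y_2\}$. Hence $\int_{Q\setminus Y}(1+d(o,y))^pd\sigma(y)\to0$ as $W_p(\sigma,\mu)\to0$. For $\sigma$ close to $\mu$, therefore, $F_\sigma$ is strictly convex along geodesics in $D_{2r}(o)$, and $B(\sigma)\subset D_r(o)$. Geodesics between points of $D_r(o)$ lie in $D_{2r}(o)$, so $\sigma\in\Ucal$.
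\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poles}]
\emph{(i) implies (iii).} Suppose that $\Vcal\subset\Ucal$ is nonempty and $\varrho$-open. Choose $\mu\in\Vcal$ and an open ball $W\subset Q$. For small $\eps$, \eqref{eq:close} gives $\mu_{\eps,y}\in\Vcal$ for all $y\in W$. The means of these measures lie in $P^*$ by Corollary~\ref{cor:local}, and they fill a set with interior points by Lemma~\ref{lem:open}. By Lemma~\ref{lem:ball}, (i) fails.

Clearly (iii) implies (ii), and (ii) implies (i) by Proposition~\ref{prop:stable}.

\emph{(ii) is equivalent to (iv).} If (ii) fails, $b$ is a continuous choice on a nonempty open set. Conversely, as observed by \citet{HL26}, \eqref{eq:close} and \eqref{eq:pin} show that no choice of means is continuous at a point of $\Ncal$.

\emph{Condition (v).} It implies (iii). For noncontractible $Q$ it holds by Corollaries~\ref{cor:noncontr} and~\ref{cor:local}. Now let $Q$ be Riemannian, and let $\Vcal$ be nonempty, $\varrho$-open and disjoint from $\Lcal$. We show that (i) fails. By Corollary~\ref{cor:local} and Lemma~\ref{lem:extend}, all means of measures in $\Vcal$ are poles.

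Choose $\mu\in\Vcal$ with compact support, and $x\in B(\mu)$. The cut locus of $x$ is empty, so $d^2$ is smooth near $\{x\}\times Q$. We construct $\sigma\in\Vcal$ with $B(\sigma)=\{x\}$ and $F_\sigma$ strictly convex near $x$.

If $p\ge2$, then $F_\mu$ is $C^2$ near $x$, with $\Hess F_\mu(x)\ge0$. Let $\nu$ be uniform on two distinct points close to $x$ with midpoint $x$. Then $B(\nu)=\{x\}$ and $\Hess F_\nu(x)>0$. Take $\sigma=\mu_{\eps,\nu}$ with $\eps$ small.

If $p<2$, then near $x$ the functions $d(y,\cdot)^p$ are convex for $y$ close to $x$. For the other $y$ in the support of $\mu$, their Hessians are uniformly bounded near $x$. So $F_\mu$ is $\lambda$-convex near $x$ for some $\lambda\in\R$. The Hessian of $d(x,\cdot)^p$ at $z$ is bounded below by a positive multiple of $d(x,z)^{p-2}$, which tends to infinity as $z\to x$. Take $\sigma=\mu_{\eps,x}$ with $\eps$ small.

In both cases, let $W$ be a convex open ball about $x$ on which $F_\sigma$ is strictly convex and all $d(y,\cdot)^p$, $y\in W$, are convex. For small $\eps'$ and all $y\in W$, the measure $\sigma_{\eps',y}$ lies in $\Vcal$ and has its means in $W$. By strict convexity it has only one. Lemma~\ref{lem:open} now yields an open set of poles.
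\end{proof}

\subsection{The total variation metric}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Suppose first that $\Vcal\subset\Ucal$ is nonempty and $\TV$-open. We show that all distance functions are convex. For each $\mu\in\Vcal$ and all small $\eps$, we have $\mu_{\eps,\nu}\in\Vcal$ for \emph{every} $\nu\in\Pcal_p(Q)$.

\emph{Every point is a mean.}
Condition (iii) of Theorem~\ref{thm:poles} fails, so $P$ has interior points. By Corollary~\ref{cor:regular}, all points are regular, and $Q$ is a connected topological manifold. For $\mu\in\Vcal$ and small $\eps$, Lemma~\ref{lem:open} shows that $y\mapsto b(\mu_{\eps,y})$ is a continuous, injective and proper map $Q\to Q$. Its image is open and closed, so it is surjective.

Corollary~\ref{cor:local} and Lemma~\ref{lem:extend} now show that every point is a pole and that every geodesic extends to a ray. By (F1), each unit vector $u\in T_x=\R^n$ is the direction of a ray $\gamma_u$. Its Busemann function is the nonincreasing limit
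\[
 \beta_u(z):=\lim_{t\to\infty}\bigl(d(z,\gamma_u(t))-t\bigr).
\]

\emph{Critical points are means.}
Let $\sigma\in\Vcal$ and $h^x_\sigma=0$. For each small $\eps$, surjectivity gives $y$ with $x=b(\sigma_{\eps,y})$. Lemma~\ref{lem:first} gives $h^x_{\delta_y}=0$, that is, $y=x$. Letting $\eps\to0$ in $x=b(\sigma_{\eps,x})$, we get $x=b(\sigma)$.

\emph{Mass at infinity.}
Fix $x\in Q$, and choose $\mu\in\Vcal$ with $b(\mu)=x$ and a small $\eps>0$. Let $u_i\in T_x$ be finitely many unit vectors and $\lambda_i>0$ weights with $\sum\lambda_i=1$ and $\sum\lambda_iu_i=0$. The measure $\nu_t:=\sum\lambda_i\delta_{\gamma_{u_i}(t)}$ has $h^x_{\nu_t}=0$. By Lemma~\ref{lem:first} and the previous step, $x$ is the mean of $\mu_{\eps,\nu_t}$ for every $t>0$. So for every $z\in Q$,
\[
 0\le(1-\eps)\bigl(F_\mu(z)-F_\mu(x)\bigr)+\eps\sum_i\lambda_i\bigl(d(z,\gamma_{u_i}(t))^p-t^p\bigr).
\]
Dividing by $\eps pt^{p-1}$ and letting $t\to\infty$, we obtain
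\begin{equation}\label{eq:busemann}
 \sum_i\lambda_i\beta_{u_i}(z)\ge0.
\end{equation}
By homogeneity, the normalization $\sum\lambda_i=1$ may be dropped.

\emph{Convexity.}
Let $z=\gamma_{u_0}(r)$ with $r>0$, and let $u\in T_x$ be a unit vector. For $T>1$, apply \eqref{eq:busemann} to the vectors $u$, $u_0$ and $u_T:=-(u+Tu_0)/|u+Tu_0|$, with weights $1$, $T$ and $|u+Tu_0|$. Since $\beta_{u_0}(z)=-r$ and $\beta_{u_T}(z)\le r$, we get
\[
 \beta_u(z)\ge r\,(T-|u+Tu_0|)\longrightarrow-r\langle u,u_0\rangle\qquad(T\to\infty).
\]
Every $y\in Q$ has the form $\gamma_u(s)$, and $d(y,z)-s\ge\beta_u(z)$. Hence
\[
 d(y,z)\ge d(y,x)-\langle u,v_x(z)\rangle\qquad\text{for all }z\in Q.
\]
So the restriction of $d(y,\cdot)$ to any geodesic has a supporting line at each interior point, and is convex.

\emph{Convexity implies uniqueness.}
Now assume that all distance functions are convex. Suppose that two geodesics from $x$ to $y$ enclose an angle $\theta>0$ at $x$. Let $m_t$ be a midpoint of the two points at distance $t$ from $x$ on them. Convexity gives $d(y,m_t)\le d(y,x)-t$, so $d(x,m_t)\ge t$. But passing to $T_x$ gives $d(x,m_t)/t\to\cos(\theta/2)<1$. So every point is a pole, and geodesics extend to rays by Lemma~\ref{lem:extend}.

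Suppose that $x_0\ne x_1$ are means of $\mu$, with midpoint $x$. Then
\[
 2d(y,x)^p\le d(y,x_0)^p+d(y,x_1)^p
\]
for all $y$, with equality for $\mu$-almost every $y$. By strict convexity of the $p$-th power, such a $y$ has the same distance $s>0$ from $x_0$, $x$ and $x_1$. Extend the geodesic from $x$ to $y$ by length $1$, to a point $y'$. Then
\[
 2(s+1)=2d(y',x)\le d(y',x_0)+d(y',x_1)\le2(s+1).
\]
So both $x_0$ and $x_1$ are endpoints of geodesics of length $s+1$ from $y'$ through $y$. This contradicts nonbranching. Thus $\Ncal=\emptyset$.

\emph{Riemannian manifolds.}
We recall the classical link with focal points. Having no focal points means that $\langle J',J\rangle(t)>0$ for $t>0$, for every nonzero normal Jacobi field $J$ with $J(0)=0$ along a curve $\gamma(t)=\exp(tu)$, $|u|=1$. Either condition in the last sentence of the theorem makes all exponential maps diffeomorphisms, so we may assume this. Then $\langle J',J\rangle(t)=\Hess d(\gamma(0),\cdot)(J(t),J(t))$. So absence of focal points implies convexity.

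Conversely, convexity and the triangle inequality give, at $\gamma(t)$,
\[
 \Hess d(\gamma(0),\cdot)\ge\Hess d(\gamma(-1),\cdot)\ge0.
\]
If $\langle J',J\rangle(t)=0$, then $J(t)$ lies in the kernel of both forms. The Jacobi field that vanishes at $-1$ and equals $J(t)$ at $t$ then has the same derivative at $t$ as $J$. So $J$ vanishes at both $-1$ and $0$, which is impossible without conjugate points.
\end{proof}

\section{Sharpness, examples, and remaining questions}\label{sec:examples}

\subsection{Sharpness of Theorem~\ref{thm:length}}
Let $Q$ be compact. Then all functions $F_\nu$ are Lipschitz with constant $L_0=p(\diam Q)^{p-1}$. Suppose that $F_\mu(z)-F_\mu(x)\ge a\,d(x,z)^k$ for all $z$, where $a>0$ and $k>1$. For $\eps\le1/2$, every mean $z$ of every $\mu_{\eps,\nu}$ then satisfies
\[
 d(x,z)^{k-1}\le2L_0\eps/a.
\]
For $p\le2$, take $\mu=\delta_x$ and $k=p$. For $p>2$, let $Q$ be a closed Riemannian manifold, let $\mu$ be uniform on two nearby points, and take $k=2$. In both cases $\diam B(\mu_{\eps,\nu})=O(\eps^\alpha)$ uniformly in $\nu$, so $\alpha$ is optimal.

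The circle shows that the dimension $1$ cannot be raised. For $p=2$ the same is true in every dimension $n$: on $\mathbb S^1\times[0,1]^{n-1}$ the Fr\'echet function splits as a sum, and every mean set lies in a circle $\mathbb S^1\times\{z\}$.

\subsection{Contractible examples}
The only pole of a paraboloid of revolution is its vertex, so (i)--(v) hold there. On one sheet of a two-sheeted hyperboloid of revolution, all points near the vertex are poles. Both facts are due to von Mangoldt; see \citet[Chapter 7]{SST03}. By the splitting theorem, the positively curved hyperboloid contains no line, so it does not belong to the first case of Theorem~\ref{thm:dichotomy}. There $\Ncal$ is dense in $\TV$ but not in $W_p$.

The same behavior occurs on simply connected manifolds that have focal points but no conjugate points, although all their geodesics are unique. Such manifolds were constructed by \citet{Gul75}. He also constructed manifolds with some positive curvature and no focal points. On their universal covers, all means are unique.

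On a closed hemisphere of dimension at least two, all points off the boundary are poles. So $\Ncal$ is dense in neither metric. It is nonempty, as two antipodal boundary atoms show. Hence Theorem~\ref{thm:dichotomy} needs the assumption $\partial Q=\emptyset$.

\subsection{Singular spaces and size-and-shape spaces}
By Corollary~\ref{cor:regular} and Theorem~\ref{thm:poles}, a single nonregular point in $Q^\circ$ makes $\Ncal$ dense in both metrics, whatever the topology of $Q$.

For $2\le m\le k-1$, Kendall's shape space $\Sigma_m^k$ is a noncontractible Alexandrov space of curvature at least $1$ \citep[Theorem 4.1]{HL26}. So Theorem~\ref{thm:length} applies to it, for every $p$. Its diameter is at most $\pi/2$, because the average of all $g\in SO(m)$ is zero. The \emph{size-and-shape space} is the Euclidean cone over $\Sigma_m^k$, and is contractible. Since $\Sigma_m^k$ has no poles, and distinct geodesics in it give distinct geodesics in the cone, the apex is the only pole of the cone. Hence $\Ncal$ is dense in both metrics on size-and-shape spaces too.

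\subsection{What remains open}
Density of $\Ncal$ is now characterized in $W_p$ for all spaces in \eqref{eq:setup}, and in $\TV$ for those that are compact or have no boundary. We have no criterion for $\TV$-density on noncompact spaces with boundary whose poles have nonempty interior. We also do not know whether (i) implies (v) on all contractible non-Riemannian spaces.

\end{document}
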